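\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\PT}{\mathcal{P}_T}
\newcommand{\PTp}{\mathcal{P}_{T^\perp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lq}[1]{\bigl\|\,#1\,\bigr\|_{L^q}}

\title{Compressed Sensing and Matrix Completion with Corruptions:\\
Proofs without Dual Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the three theorems of X.~Li on convex recovery when a
constant proportion of the data is corrupted. All three follow from one
elementary symmetrization lemma, applied to a suitable norm. No dual
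certificate, golfing scheme or de-randomization is used. 1) For Gaussian
sensing matrices we obtain Li's uniform and stable guarantee. 2) For bounded
isotropic sensing vectors with coherence $\mu$ we obtain Li's guarantee; for
nonzero signals the corruptions may moreover have arbitrary signs, and their
proportion need not decrease with $\mu$. 3) For matrix completion we show that
$O(\mu r n\log n)$ entries suffice, in place of $O(\mu r n\log^2 n)$,
simultaneously for all values of the corrupted entries. The only non-elementary
result quoted in this last proof is the matrix Bernstein inequality.
\end{abstract}

\section{Introduction}

\subsection{Compressed sensing with corruptions}

Let $x\in\R^n$ be sparse, let $A$ be an $m\times n$ matrix with $m<n$, and
suppose that some of the measurements $Ax$ are replaced by meaningless numbers.
The data are then $y=Ax+f$, where $f$ is sparse, with unknown support and
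entries of any size. A natural decoder is
\begin{equation}\label{eq:cs}
\min_{\tilde x,\tilde f}\ \|\tilde x\|_1+\lambda\|\tilde f\|_1
\quad\text{subject to}\quad \|A\tilde x+\tilde f-y\|_2\le\delta ,
\end{equation}
where $\delta$ bounds any additional noise, and $\delta=0$ if there is none.

\subsection{Matrix completion with corruptions}

In the matrix version of the problem, the unknown is a low-rank matrix
$L\in\R^{n\times n}$. For a set $O\subset[n]\times[n]$, let $\PP_O$ be the map
that sets the entries outside $O$ to zero. We are given $O$ and $\PP_OL+S$, where
$S$ is supported on an unknown set $\Omega\subset O$, and we solve
\begin{equation}\label{eq:mc}
\min_{\widetilde L,\widetilde S}\ \|\widetilde L\|_*+\lambda\|\widetilde S\|_1
\quad\text{subject to}\quad \PP_O\widetilde L+\widetilde S=\PP_OL+S .
\end{equation}
For matrices, $\|\cdot\|_*$, $\|\cdot\|$ and $\|\cdot\|_F$ are the nuclear,
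operator and Frobenius norms, while $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are
taken entrywise.

Li \cite{Li} proved, in three random models, that \eqref{eq:cs} and \eqref{eq:mc}
succeed at nearly minimal sampling rates although a positive fraction of the data
is corrupted. The purpose of this paper is to prove these results more simply.

\subsection{Main results}

The three theorems below carry the same numbers as in \cite{Li} and use the same
values of $\lambda$. Each implies its counterpart there.

\subsubsection{Gaussian sensing matrices [Model 1]}

\begin{theorem}\label{thm:1}
There are numerical constants $\alpha,c,C,K>0$ with the following property. Let
$A$ have iid $\mathcal N(0,1/m)$ entries and let
$\lambda=(\log(n/m)+1)^{-1/2}$. With probability at least $1-Ce^{-cm}$, for all
$x,f,w,\delta$ such that
\[
\|x\|_0\le\frac{\alpha m}{\log(n/m)+1},\qquad \|f\|_0\le\alpha m,\qquad
\|w\|_2\le\delta,
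\]
every solution $(\hat x,\hat f)$ of \eqref{eq:cs} with $y=Ax+f+w$ obeys
$\|\hat x-x\|_2+\|\hat f-f\|_2\le K\delta$.
\end{theorem}

\subsubsection{General sensing matrices [Model 2]}

Following Cand\`es and Plan \cite{CP}, let the rows of $A$ be $a_i^*/\sqrt m$,
where $a_1,\dots,a_m$ are independent copies of a random vector $a\in\R^n$ with
\[
\E aa^*=I,\qquad \|a\|_\infty\le\sqrt\mu .
\]
Note that $\mu\ge1$. The signal $x$ has a fixed support $T$ of size $s$, on which
its signs are independent and uniform. The vector $f$ is supported on a fixed set
$B$ of size $m_b$. We take $y=Ax+f$, $\delta=0$ and $\lambda=1/\sqrt{\log n}$.

\begin{theorem}\label{thm:2}
There are numerical constants $\alpha,\beta>0$ with the following property. If
\[
1\le s\le\frac{\alpha m}{\mu\log^2n}\qquad\text{and}\qquad m_b\le\beta m,
\]
then with probability at least $1-2n^{-3}$, for every $f$ supported on $B$, the
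pair $(x,f)$ is the unique solution of \eqref{eq:cs}. If $s=0$, recovery is exact
with the same probability provided that $m_b\le\beta m/\mu$ and the signs of $f$
on $B$ are independent, uniform and independent of $A$.
\end{theorem}

In \cite{Li} the hypotheses of the last sentence are imposed for every $s$.

\subsubsection{Matrix completion [Model 3]}

Let $n\ge2$ and let $L$ be a fixed matrix of rank $r\ge1$ with reduced singular
value decomposition $U\Sigma V^*$. Assume the incoherence conditions of
\cite{CR,Li}:
\begin{equation}\label{eq:inc}
\max_i\|UU^*e_i\|_2^2\le\frac{\mu r}{n},\qquad
\max_i\|VV^*e_i\|_2^2\le\frac{\mu r}{n},\qquad
\|UV^*\|_\infty\le\frac{\sqrt{\mu r}}{n}.
\end{equation}
Again $\mu\ge1$. Independently of the others, each position $(i,j)$ belongs to the
clean set $\Gamma$ with probability $\rho(1-s)$, belongs to the corrupted set
$\Omega$ with probability $\rho s$, and is unobserved otherwise. Thus
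$O=\Gamma\cup\Omega$, and $s$ now denotes the corruption rate.

\begin{theorem}\label{thm:3}
There are numerical constants $C_\rho,C_s>0$ with the following property. If
\[
\rho\ge C_\rho\frac{\mu r\log n}{n},\qquad s\le C_s,\qquad
\lambda=\frac1{\sqrt{\rho n\log n}},
\]
then with probability at least $1-n^{-3}$, for every $S$ supported on $\Omega$,
the pair $(L,S)$ is the unique solution of \eqref{eq:mc}.
\end{theorem}

In \cite{Li} the condition on $\rho$ has $\log^2n$, and the signs of $S$ are fixed
before $O$ and $\Omega$ are drawn. One logarithm is necessary even when
$\mu=r=1$, since every row has to be observed.

\subsection{Comparison with existing proofs, related work and our contribution}

For Model 1, the proof in \cite{Li} goes through a restricted isometry property
with two sparsity levels. Foygel and Mackey \cite{FM} and Chen and Liu \cite{CL}
later studied corrupted sensing by geometric methods based on Gaussian widths. Our
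proof is in that spirit, and its $\ell_1$ lower bound is of the kind used by Plan
and Vershynin \cite{PV}. Its ingredients are standard. The real simplification
concerns the other two models.

For Model 2, the proof in \cite{Li} builds an inexact dual vector by the golfing
scheme of Gross \cite{Gross}, with batches of unequal sizes, and imports three
estimates from \cite{CP}. Nguyen and Tran \cite{NT} treat rows sampled from an
orthogonal matrix, also through a dual certificate.

For Model 3, the proof in \cite{Li} passes to an auxiliary model with random
signs, proves an inexact duality theorem, and averages two certificates, each
obtained from order $\log n$ golfing steps. It uses three sampling estimates from
\cite{CR,CLMW}. The related results of \cite{CLMW,CJSC} rest on golfing as well,
as does Recht's short proof for clean data \cite{Recht}. For clean data, Ding and
Chen \cite{DC} reduced the second logarithm to $\log(2\mu r)$ by a leave-one-out
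analysis. Hariri \cite{Hariri} and Yan et al.\ \cite{Yan} have recently removed
it, by analyzing certificates with trace moments and with $U$-statistics
respectively. These three papers do not assume the last condition in
\eqref{eq:inc}, so Theorem \ref{thm:3} does not contain their results.

We bound the increase of the objective directly. In Model 3 the perturbation $H$
of $L$ is measured in the norm
\[
N(H)=\|\PTp H\|_*+\gamma\|H\|_1,
\]
where $T$ is the tangent space at $L$ and $\gamma$ is a small multiple of
$\lambda\rho$. The natural lower bound for the increase has mean at least a
constant times $N(H)$. Its fluctuation is controlled, for all $H$ at once, by the
dual norm of one matrix $R$ with independent symmetric entries. This dual norm is
at most $\|R\|+\|\PT R\|_\infty/\gamma$, and Bernstein's inequality bounds both
terms. There is no iteration, and injectivity of the sampling on $T$ needs no
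separate proof. Corrupted entries are simply terms with a negative weight.

Several of the ingredients are borrowed. Lemma \ref{lem:sym} is the classical
combination of symmetrization with the Ledoux--Talagrand comparison principle
\cite{LT}; we include its proof, which is very short for the absolute value. The
device of moving a projection onto the random signs and then pairing $\ell_\infty$
with $\ell_1$ comes from the sampling of subspaces of $L_1$; see Talagrand
\cite{Tal} and especially Cohen and Peng \cite[Section 8]{CohenPeng}. Proving
recovery through a lower bound on an empirical process is the theme of
\cite{Men,TroppConvex}. The comparison of the $\ell_1$ mass on clean and on
corrupted measurements is familiar from error correction and robust matrix sensing
\cite{CT,CCD}. Symmetrization and contraction also appear in noisy matrix
completion \cite{NW,KLT}, where they give error bounds rather than exact recovery.
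What we add is the choice of the norm $N$, and of its analogue in Model 2, which
lets these tools give exact recovery in one step.

\section{Supporting Lemmas}

Throughout, $C$ is a numerical constant whose value may vary. It never depends on
the small parameters $\alpha$ and $\tau$ that are fixed at the end of each proof.
The dual of a norm $N$ is $N^*(v)=\sup_{N(h)\le1}\ip vh$. For a real random
variable $X$ and $q\ge1$ we write $\|X\|_{L^q}=(\E|X|^q)^{1/q}$. Markov's
inequality, and bounding a maximum by a sum, give
\begin{equation}\label{eq:basic}
\P\bigl(|X|>e\|X\|_{L^q}\bigr)\le e^{-q},\qquad
\Lq{\max_{j\le k}|X_j|}\le k^{1/q}\max_{j\le k}\|X_j\|_{L^q}.
\end{equation}
If $q=3\log n$ and $k\le n^2$, then $e^{-q}=n^{-3}$ and $k^{1/q}\le2$.

\begin{lemma}\label{lem:sym}
Let $q\ge1$, and let $(\xi_i,a_i)$ be finitely many independent random elements of
$\R\times\R^d$ with $\E\|\xi_ia_i\|_2^q<\infty$. Let $\varepsilon_i$ be
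independent uniform signs, independent of these, and put
\[
F(h)=\sum_i\xi_i|\ip{a_i}h|,\qquad R=\sum_i\varepsilon_i\xi_ia_i .
\]
For any fixed norm $N$ on $\R^d$, with probability at least $1-e^{-q}$,
\[
F(h)\ge\E F(h)-2e\,\|N^*(R)\|_{L^q}\,N(h)\qquad\text{for all }h\in\R^d .
\]
\end{lemma}

\begin{proof}
All suprema are over $\{h:N(h)\le1\}$. They are nonnegative, as $h=0$ shows. Put
$D=\sup(\E F-F)$ and $t_i(h)=\ip{\xi_ia_i}h$, and let $F'$ be an independent copy
of $F$. The summands of $F'-F$ are independent and symmetric, so multiplying them
by the $\varepsilon_i$ does not change their joint law. By Jensen's inequality and
the triangle inequality,
\[
\|D\|_{L^q}\le\Lq{\sup(F'-F)}
\le2\,\Bigl\|\sup\sum_i\varepsilon_i|t_i|\Bigr\|_{L^q},
\]
where the sign of $\xi_i$ has been absorbed into $\varepsilon_i$.

We remove the absolute values one at a time. Condition on everything except
$\varepsilon_i$, let $u(h)$ be the sum of the other terms, and put
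$M_\pm=\sup(u\pm t_i)$. Then
\[
\sup(u+|t_i|)=\max(M_+,M_-),\qquad 0\le\sup(u-|t_i|)\le\min(M_+,M_-).
\]
Hence replacing $|t_i|$ by $t_i$ does not decrease the $q$-th moment of the
supremum. After all the replacements the supremum is $N^*(R)$. So
$\|D\|_{L^q}\le2\|N^*(R)\|_{L^q}$, and the lemma follows from \eqref{eq:basic} and
homogeneity.
\end{proof}

The weights $\xi_i$ are allowed to be negative, which is how corruptions will
enter. To estimate $R$ we use Bernstein's inequality, mostly in the scalar case
$d=1$.

\begin{lemma}\label{lem:bern}
Let $Z=\sum_iZ_i$ be a finite sum of independent centered $d\times d$ random
matrices with $\|Z_i\|\le b$, $\|\sum_i\E Z_iZ_i^*\|\le\sigma^2$ and
$\|\sum_i\E Z_i^*Z_i\|\le\sigma^2$. If $q\ge\max(1,\log 2d)$, then
\[
\Lq{\|Z\|}\le8(\sigma\sqrt q+bq).
\]
\end{lemma}

\begin{proof}
The matrix Bernstein inequality \cite[Theorem 1.6]{Tropp} states that
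\[
\P(\|Z\|\ge t)\le2d\exp\Bigl(-\frac{t^2/2}{\sigma^2+bt/3}\Bigr).
\]
For $X=\|Z\|/(4\sigma\sqrt q+4bq)$ this gives $\P(X\ge u)\le e^{-2qu}$ when
$u\ge1$. Therefore $\E X^q\le1+\int_1^\infty qu^{q-1}e^{-2qu}\,du\le2$.
\end{proof}

The next three sections are independent of each other. For a vector $v$ and an
index set $T$, we write $v_T$ for $v$ with the entries outside $T$ set to zero.

\section{A Proof of Theorem \ref{thm:1}}

\begin{lemma}\label{lem:gauss}
In Model 1, let $c=10^{-4}$ and suppose $cm\ge1$. With probability at least
$1-2e^{-cm}$, for all $h\in\R^n$,
\[
\frac{\|Ah\|_1}{\sqrt m}\ge\frac12\|h\|_2-\frac{C\|h\|_1}{\lambda\sqrt m},
\qquad
\|Ah\|_2\le C\|h\|_2+\frac{C\|h\|_1}{\lambda\sqrt m}.
\]
\end{lemma}

\begin{proof}
Put $N(h)=\sqrt m\|h\|_2+700\lambda^{-1}\|h\|_1$. Let $G$ be standard Gaussian in
$\R^n$, and let $G'$ retain only its entries of magnitude above $t=7/\lambda$.
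Then $N^*(G)\le\|G'\|_2/\sqrt m+0.01$. Since
$\E[e^{G_1^2/4}1_{\{|G_1|>t\}}]=\sqrt2\,\P(|G_1|>t/\sqrt2)\le\sqrt2e^{-t^2/4}$,
\[
\E e^{\|G'\|_2^2/4}\le\exp\Bigl(\sqrt2\,n\Bigl(\frac m{en}\Bigr)^{49/4}\Bigr)
\le e^{cm}.
\]
Using $z^q\le(2q/e)^{q/2}e^{z^2/4}$ for $z\ge0$, we obtain
\begin{equation}\label{eq:G}
\|N^*(G)\|_{L^q}\le3\sqrt{q/m}+0.01\qquad(q\ge cm).
\end{equation}

Apply Lemma \ref{lem:sym} to $F(h)=\|Ah\|_1$ with $q=cm$. Here $R$ has the law of
$G$, and $\E F(h)=\sqrt{2m/\pi}\,\|h\|_2\ge\frac34\sqrt m\|h\|_2$. By \eqref{eq:G},
$2e\|N^*(R)\|_{L^q}\le0.08e<\frac14$. This gives the first inequality with
probability at least $1-e^{-cm}$.

For the second, take a $\frac12$-net $Q$ of the unit sphere of $\R^m$ with
$|Q|\le5^m$. Then $\|Ah\|_2\le2N(h)\max_{u\in Q}N^*(A^*u)$, and each
$\sqrt m\,A^*u$ has the law of $G$. By \eqref{eq:basic} and \eqref{eq:G} with
$q=m$, the maximum is at most $C/\sqrt m$ with probability at least $1-e^{-m}$.
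\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By taking $C\ge e$ in the statement we may assume $cm\ge1$, and we work on the
event of Lemma \ref{lem:gauss}. Put $h=\hat x-x$, $g=\hat f-f$ and
$\Delta=\|h\|_2+\|g\|_2$, and let $T$ and $B$ be the supports of $x$ and $f$.
Both $(x,f)$ and $(\hat x,\hat f)$ are feasible, so $\|Ah+g\|_2\le2\delta$.
Optimality gives
$\|h_{T^c}\|_1+\lambda\|g_{B^c}\|_1\le\|h_T\|_1+\lambda\|g_B\|_1$. As
$|T|\le\alpha\lambda^2m$ and $|B|\le\alpha m$, it follows that
\[
\lambda^{-1}\|h\|_1+\|g\|_1\le2\lambda^{-1}\|h_T\|_1+2\|g_B\|_1
\le2\sqrt{\alpha m}\,\Delta .
\]
Now $\|Ah\|_1\le2\sqrt m\,\delta+\|g\|_1$ and $\|g\|_2\le2\delta+\|Ah\|_2$. The two
inequalities of the lemma therefore give
\[
\|h\|_2\le4\delta+C\sqrt\alpha\,\Delta,\qquad
\|g\|_2\le2\delta+C\|h\|_2+C\sqrt\alpha\,\Delta .
\]
Thus $\Delta\le C\delta+C\sqrt\alpha\,\Delta$, and it remains to choose $\alpha$
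with $C\sqrt\alpha\le\frac12$.
\end{proof}

\section{A Proof of Theorem \ref{thm:2}}

In this section $q=3\log n$, and $\|h\|_{(p)}=(\E_a|\ip ah|^p)^{1/p}$, where the
expectation is over a fresh copy of $a$ only. Since $\E aa^*=I$, this is a norm on
$\R^n$ for each $p\ge1$.

\begin{lemma}\label{lem:holder}
If $\mu\le n$, then $|\ip vh|\le2\|v\|_{(q)}\|h\|_{(1)}$ for all $v,h\in\R^n$.
\end{lemma}

\begin{proof}
We have $\|a\|_2\le n$ and $h=\E[\ip ah\,a]$. Hence $\|h\|_2\le n\|h\|_{(1)}$ and
$|\ip ah|\le n^2\|h\|_{(1)}$. For the conjugate exponent $q'$ of $q$, this gives
\[
\|h\|_{(q')}\le\bigl(n^2\|h\|_{(1)}\bigr)^{1/q}\|h\|_{(1)}^{1/q'}\le2\|h\|_{(1)}.
\]
Now apply H\"older's inequality to $\ip vh=\E[\ip av\ip ah]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $0<\tau\le\frac14$ be a constant to be chosen, and set $\alpha=\tau^4$ and
$\beta=\tau^2$. Suppose first that $s\ge1$. Then $\mu\le n$ and
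$\mu s\log n/m\le2\tau^4$.

\paragraph{The increase of the objective.}
Put $\xi_i=-1$ for $i\in B$ and $\xi_i=\tau$ otherwise. Then
$\sum_i\xi_i\ge\tau m/2$ and $\sum_i\xi_i^2\le2\tau^2m$. The feasible pairs are
$(x+h,f-Ah)$ with $h\in\R^n$. For any $f$ supported on $B$, the objective at such a
pair minus the objective at $(x,f)$ is at least
\begin{equation}\label{eq:inc2}
\ip{\sgn x}h+\|h_{T^c}\|_1+F(h),\qquad
F(h)=\frac{\lambda}{\sqrt m}\sum_i\xi_i|\ip{a_i}h| .
\end{equation}
Define
\[
\gamma=\frac{\lambda\tau\sqrt m}2,\qquad
N(h)=\|h_{T^c}\|_1+\gamma\|h\|_{(1)},\qquad
R=\frac\lambda{\sqrt m}\sum_i\varepsilon_i\xi_ia_i .
\]
Then $\E F(h)\ge\gamma\|h\|_{(1)}$. By Lemma \ref{lem:sym}, with probability at
least $1-n^{-3}$, the quantity \eqref{eq:inc2} is for all $h$ at least
\begin{equation}\label{eq:goal2}
\bigl(1-N^*(\sgn x)-2e\|N^*(R)\|_{L^q}\bigr)N(h).
\end{equation}
Lemma \ref{lem:holder} and the identity $\ip Rh=\ip R{h_{T^c}}+\ip{R_T}h$ show that
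\[
N^*(\sgn x)\le2\gamma^{-1}\|\sgn x\|_{(q)},\qquad
N^*(R)\le\|R\|_\infty+2\gamma^{-1}\|R_T\|_{(q)} .
\]
For a random vector $v$ independent of $a$, Fubini's theorem gives
$\E\|v\|_{(q)}^q=\E_a\E_v|\ip av|^q$. We may therefore bound these moments with $a$
fixed, using $\|a_T\|_2^2\le\mu s$.

\paragraph{The bound on $N^*(\sgn x)$.}
For fixed $a$, Khintchine's inequality gives
$\|\ip a{\sgn x}\|_{L^q}\le\sqrt q\,\|a_T\|_2\le\sqrt{q\mu s}$. By
\eqref{eq:basic}, with probability at least $1-n^{-3}$,
\[
N^*(\sgn x)\le\frac{2e\sqrt{q\mu s}}\gamma
\le\frac C\tau\sqrt{\frac{\mu s\log^2n}m}\le C\tau .
\]

\paragraph{The bound on $N^*(R)$.}
Lemma \ref{lem:bern} applies to each coordinate of $R$ with
$\sigma^2=2\lambda^2\tau^2$ and $b=\lambda\sqrt{\mu/m}$. With \eqref{eq:basic},
\[
\Lq{\|R\|_\infty}\le C\Bigl(\tau+\sqrt{\frac{\mu\log n}m}\Bigr)\le C\tau .
\]
For fixed $a$, it applies to $\ip a{R_T}=\ip{a_T}R$ with
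$\sigma^2=2\lambda^2\tau^2\mu s$ and $b=\lambda\mu s/\sqrt m$. Hence
\[
\gamma^{-1}\Lq{\|R_T\|_{(q)}}
\le C\Bigl(\sqrt{\frac{\mu s\log n}m}+\frac{\mu s\log n}{\tau m}\Bigr)\le C\tau .
\]
So \eqref{eq:goal2} is at least $(1-C\tau)N(h)$. For a small enough numerical
$\tau$ this is positive whenever $h\ne0$, which proves the theorem for $s\ge1$.

\paragraph{The case $s=0$.}
Here the objective increases by at least
$(1-\lambda\|A^*\sgn f\|_\infty)\|h\|_1$. For each $j$ we have
$\sum_{i\in B}A_{ij}^2\le\mu m_b/m\le\beta\le\frac1{16}$. Conditionally on $A$,
Hoeffding's inequality gives
$\P(\lambda\|A^*\sgn f\|_\infty\ge1)\le2n\exp(-\log n/(2\beta))\le2n^{-3}$.
\end{proof}

\section{A Proof of Theorem \ref{thm:3}}

Define the complementary orthogonal projections
$\PTp X=(I-UU^*)X(I-VV^*)$ and $\PT X=X-\PTp X$. We need two standard deterministic
facts \cite{CR}.

\begin{lemma}\label{lem:det}
\begin{enumerate}
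\item[(a)] $\|L+H\|_*\ge\|L\|_*+\ip{UV^*}H+\|\PTp H\|_*$ for every $H$.
\item[(b)] $\|\PT(e_ke_l^*)\|_F^2\le2\mu r/n$ and
$\|\PT(e_ke_l^*)\|_\infty\le2\mu r/n$ for all $k,l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U_1\Sigma_1V_1^*$ be the reduced singular value decomposition of
$\PTp H$. Since $U^*U_1=0$ and $V^*V_1=0$, the matrix $UV^*+U_1V_1^*$ has operator
norm one. Its inner product with $L+H$ is the right-hand side.

(b) By \eqref{eq:inc},
$\|\PT(e_ke_l^*)\|_F^2=1-(1-\|UU^*e_k\|_2^2)(1-\|VV^*e_l\|_2^2)\le2\mu r/n$. The
$(i,j)$ entry of $\PT(e_ke_l^*)$ equals $\ip{\PT(e_ke_l^*)}{\PT(e_ie_j^*)}$, so the
second bound follows by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Let $0<\tau\le\frac14$ be a constant to be chosen, and set $C_\rho=\tau^{-4}$ and
$C_s=\tau^2$. Thus
\[
\kappa:=\frac{\mu r\log n}{\rho n}\le\tau^4 .
\]

\paragraph{The increase of the objective.}
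Let $\xi_{ij}$ equal $\tau$ on $\Gamma$, $-1$ on $\Omega$, and $0$ elsewhere. These
variables are iid, with
\[
|\xi_{ij}|\le1,\qquad
\E\xi_{ij}=\rho\bigl(\tau(1-s)-s\bigr)\ge\rho\tau/2,\qquad
\E\xi_{ij}^2\le2\rho\tau^2 .
\]
The feasible pairs are $(L+H,S-\PP_OH)$ with $H\in\R^{n\times n}$. For any $S$
supported on $\Omega$, the triangle inequality gives
\[
\|S-\PP_OH\|_1-\|S\|_1\ge\|\PP_\Gamma H\|_1-\|\PP_\Omega H\|_1
\ge\sum_{i,j}\xi_{ij}|H_{ij}| .
\]
By Lemma \ref{lem:det}(a), the objective at such a pair minus the objective at
$(L,S)$ is at least
\begin{equation}\label{eq:inc3}
\ip{UV^*}H+\|\PTp H\|_*+F(H),\qquad F(H)=\lambda\sum_{i,j}\xi_{ij}|H_{ij}| .
\end{equation}
This expression does not involve $S$. Define
\[
\gamma=\frac{\lambda\rho\tau}2,\qquad
N(H)=\|\PTp H\|_*+\gamma\|H\|_1,\qquad
R=\lambda\sum_{i,j}\varepsilon_{ij}\xi_{ij}e_ie_j^* .
\]
Then $\E F(H)\ge\gamma\|H\|_1$. Apply Lemma \ref{lem:sym} to the pairs
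$(\lambda\xi_{ij},e_ie_j^*)$ with $q=3\log n$. With probability at least
$1-n^{-3}$, the quantity \eqref{eq:inc3} is for all $H$ at least
\begin{equation}\label{eq:goal3}
\bigl(1-N^*(UV^*)-2e\|N^*(R)\|_{L^q}\bigr)N(H).
\end{equation}

\paragraph{The bound on $N^*(UV^*)$.}
Since $N(H)\ge\gamma\|H\|_1$, the last condition in \eqref{eq:inc} gives
\[
N^*(UV^*)\le\frac{\|UV^*\|_\infty}\gamma\le\frac{2\sqrt\kappa}\tau\le2\tau .
\]

\paragraph{The bound on $N^*(R)$.}
The identity $\ip RH=\ip R{\PTp H}+\ip{\PT R}H$ shows that
\[
N^*(R)\le\|R\|+\gamma^{-1}\|\PT R\|_\infty .
\]
Lemma \ref{lem:bern} applies to $R$ with $b=\lambda$ and
$\sigma^2=2\lambda^2\rho\tau^2n=2\tau^2/\log n$. As
$\lambda\log n\le\sqrt\kappa$, we get
\[
\Lq{\|R\|}\le C(\tau+\sqrt\kappa)\le C\tau .
\]
The $(k,l)$ entry of $\PT R$ is $\ip R{\PT(e_ke_l^*)}$, a sum of independent
centered scalars. By Lemma \ref{lem:det}(b), Lemma \ref{lem:bern} applies to it
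with $b=2\lambda\mu r/n$ and $\sigma^2=4\lambda^2\rho\tau^2\mu r/n$. Taking the
maximum over the $n^2$ entries by \eqref{eq:basic}, we get
\[
\gamma^{-1}\Lq{\|\PT R\|_\infty}\le C\Bigl(\sqrt\kappa+\frac\kappa\tau\Bigr)
\le C\tau .
\]

So \eqref{eq:goal3} is at least $(1-C\tau)N(H)$. Fix $\tau$ with
$C\tau\le\frac12$. Then every feasible pair with $H\neq0$ increases the objective
by at least $N(H)/2>0$, and $(L,S)$ is the unique solution.
\end{proof}

The clean entries receive the weight $\tau$ rather than $1$ for one reason: this
makes Bernstein's bound on $\|R\|$ small at exactly the value of $\lambda$
prescribed in \cite{Li}. The saving of a logarithm comes from using the sample as a
whole, whereas golfing divides it into order $\log n$ batches.

\end{document}
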